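\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Rz}{\mathbb{R}}
\newcommand{\Mz}{\mathbb{R}^{d\times d}}
\newcommand{\Dz}{\mathbb{R}^{d\times d}_{\rm dev}}
\newcommand{\Gz}{\mathbb{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fel}{F_{\rm el}}
\newcommand{\Fpl}{F_{\rm pl}}
\newcommand{\Dt}{{\rm D}_t}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\dev}{{\rm dev}}
\newcommand{\sy}{{\rm sym}}
\newcommand{\id}{{\rm id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

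\begin{document}

\title[Rigid plasticity as limit of finite plasticity]{Rigid plasticity is the limit of finite plasticity\\ at large deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the rigid-plastic flow theory of Saint-Venant, L\'evy, and von Mises from multiplicative finite-strain elastoplasticity by sending the yield strain $\eps$ to zero. The deformation is arbitrarily large, and the model has no hardening and no strain gradients. The body is isotropic and incompressible, and the motion of its boundary is prescribed. A viscosity, which guarantees that solutions exist, vanishes in the limit and may be as small as $\exp(-o(\eps^{-1/2}))$. The power needed to deform the body converges, at an explicit rate, to the value predicted by limit analysis on the current shape. For deformations of order $\eps$ the same estimates lead to Prandtl--Reuss plasticity.
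\end{abstract}

\maketitle

\section{Introduction}

Metals yield at elastic strains of order $10^{-3}$, whereas forming processes produce strains of order one. Such processes are commonly computed by discarding elasticity: one solves the rigid-plastic equations of Saint-Venant, L\'evy, and von Mises on the current shape of the body \cite{Hill50}. The usual derivation postulates that the elastic strain rate is negligible, see for instance \cite[Sec.~4.8]{Acharya}. In this paper we derive the rigid-plastic equations from finite-strain elastoplasticity by a convergence proof, in two and three dimensions and with {\it no smallness assumption on the deformation}.

Rigorous asymptotics for finite-strain evolutions in plasticity have focused on small strains. Building on the work of {\sc Dal Maso, Negri, \& Percivale} \cite{DNP} in elasticity, {\sc Mielke \& Stefanelli} \cite{MS} showed that energetic solutions of finite plasticity, if they exist, converge to the solution of linearized plasticity with hardening. They need a coercive hardening energy which confines the plastic strain to a compact set. Their method has been carried over to plates by {\sc Davoli} \cite{Davoli} and to gradient models in \cite{GS,SS}, and {\sc Giacomini \& Musesti} \cite{GiMu} reached linear perfect plasticity in one dimension. Within the geometrically linear theory, {\sc Babadjian \& Francfort} \cite{BF} passed from perfect to rigid plasticity. At finite strain, the limit of rigid elasticity was studied by {\sc Conti, Dolzmann, \& Kreisbeck} \cite{CDK} for a static single-slip energy. A related limit for viscoelastic fluids with fixed viscosity is treated in \cite{BP}. We are not aware of an earlier derivation of rigid-plastic flow at large deformations.

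Let us describe the problem. The gradient of the deformation $\varphi$ is decomposed as $\nabla\varphi=\Fel\Fpl$ \cite{Lee}. The elastic modulus is normalized to one, and the deviatoric stress is confined to $\eps K$, where $K$ is a convex set and $\eps$ is the yield strain. Let $v$ be the Eulerian velocity, $Ev$ its symmetric gradient, $\eps\sigma$ the deviatoric stress, $\eps e=\frac12\log(\Fel\Fel^\top)$ the elastic strain, and $p$ the plastic strain rate. For an isotropic incompressible body without body forces, the quasistatic system reads
\begin{gather*}
\dv(\sigma+\nu Ev)=\nabla\pi,\qquad \dv v=0,\qquad \sigma=e+O(\eps),\\
\eps(\partial_te+v{\cdot}\nabla e)=Ev-p+\Gz(\eps e)\nabla v,\qquad p\in N_K(\sigma).
\end{gather*}
Here $\pi$ is the pressure, $\nu\ge0$ is a viscosity, $N_K$ is the normal cone, and $\Gz(\eps e)=O(\eps)$ collects the geometric nonlinearities, such as the rotation of the elastic strain. Setting $\eps=\nu=0$ gives the L\'evy--Mises equations
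$$\dv\sigma=\nabla\pi,\qquad \dv v=0,\qquad Ev\in N_K(\sigma).$$

The difficulty lies in the terms of size $\eps|\nabla v|$. The limit velocity may jump across slip surfaces, where strains and rotations are unbounded. Uniformly in $\nu$, the energy balance controls only the $L^1$ norm of $p$, and it says nothing about the elastic rate $Ev-p$. Even an $L^1$ bound on $Ev$ would not control $\nabla v$, because Korn's inequality fails in $L^1$ \cite{Ornstein}. The viscous dissipation is of help only if $\nu\gg\eps^2$.

We work with solutions of the differential equations and not with the energetic solutions of \cite{Mielke03,MS}. The latter are based on a dissipation distance which grows only logarithmically with the amount of shear. Without hardening, that distance assigns a vanishing cost to a finite slip concentrated in a thin band.

Our main results are the convergence to L\'evy--Mises solutions (Theorem~\ref{main}) and an error estimate for the power (Theorem~\ref{rate}). For deformations of order $\eps$ we obtain the Prandtl--Reuss system, that is, a linearization result with no hardening at all (Theorem~\ref{small}). The convergence theorems apply to every sequence of solutions with $\nu\to0$ and $\sqrt\eps\,|\log\nu|\to0$, and such solutions exist globally in time. They also apply to solutions of the rate-independent system $\nu=0$, provided that $\|\nabla v\|_{L^2}\le\exp(o(\eps^{-1/2}))$.

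The key step is a bound on $\nabla v$ in $L^1$ with only a logarithmic loss. We differentiate the force balance along the flow, as in {\sc Hill}'s rate problem \cite{Hill58} and in {\sc Hoff}'s estimates for compressible fluids \cite{Hoff}. This expresses $\nabla v$, up to a relaxation term with a good sign, as a singular integral of $p$ and of terms of size $\eps(1+|S|)|\nabla v|$, where $S$ is the total stress. The singular integral is unbounded on $L^1$, and $S$ is unbounded because of the pressure. At an integrability exponent close to $1+1/\Lambda$, each of these two defects costs a factor $\Lambda$. In the spirit of \cite{Yudovich,BG} we choose $\Lambda\sim\log\|\nabla v\|_{L^2}$, and the estimate closes when $\eps\Lambda^2$ is small. We then test the evolution with smooth stress fields, as in the relative-energy approach to viscoelastoplastic fluids \cite{EHM,EHL}, and identify the limit by the duality methods of \cite{KT,DDM,BF}.

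Isotropy, elastic incompressibility, and a smooth boundary with prescribed motion are all used in the proofs. In particular, free surfaces are not covered, and Theorem~\ref{small} does not contain the result of \cite{MS}. We do not know whether the lower bound on $\nu$ can be removed.

\section{Problem setup and results}

Let $d\in\{2,3\}$ and $T>0$, and let $\Omega\subset\Rz^d$ be a bounded domain with $C^\infty$ boundary. We write $\Dz$ for the symmetric trace-free matrices, and $A^\sy$ and $A^\dev$ for the symmetric and the deviatoric part of a matrix. We set $(\nabla v)_{ij}=\partial_jv_i$ and $Ev=(\nabla v)^\sy$, and we take divergences of matrix fields by rows. The symbol $\|\cdot\|_r$ denotes the $L^r$ norm in space. For a smooth bounded domain $U$ let
$$V(U):=\{z\in H^1_0(U;\Rz^d)\ |\ \dv z=0\}.$$

The elastic energy density is $W(\frac12\log\Fel\Fel^\top)$ for $\Fel\in{\rm SL}(d)$, where
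\begin{subequations}\label{W}
\begin{align}
&W\in C^3(\Dz),\qquad W(OhO^\top)=W(h)\ \text{ for all orthogonal }O,\\
&W(0)=0,\qquad DW(0)=0,\qquad D^2W(0)={\rm Id},\\
&\tfrac12{\rm Id}\le D^2W\le2\,{\rm Id},\qquad D^3W\text{ is bounded}.
\end{align}
\end{subequations}
Only strains $|h|\le c\eps$ will occur. Any frame-indifferent isotropic $C^3$ density with positive shear modulus takes the form \eqref{W} after a normalization and a modification away from $h=0$. As for the yield set, we assume that
\begin{equation}\label{K}
K\subset\Dz\text{ is compact and convex},\quad OKO^\top=K\ \text{ for all orthogonal }O.
\end{equation}
This includes the criteria of von Mises and Tresca. Let $R(p):=\max_{\tau\in K}\tau{:}p$. For $p\in\Dz$, the relation $p\in N_K(\sigma)$ means that $\sigma\in K$ and $\sigma{:}p=R(p)$.

The body is driven by a boundary velocity $\lambda w$ and by a body force $-\eps\dv\varrho$, where
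\begin{subequations}\label{load}
\begin{align}
&w\in C_c^\infty(\Rz\times\Rz^d;\Rz^d),\qquad\dv w=0,\\
&\varrho\in C_c^\infty(\Rz\times\Rz^d;\Dz),\qquad\varrho+\xi\in K\ \text{ for all }\xi\in\Dz,\ |\xi|\le c_0,\label{safe}
\end{align}
\end{subequations}
for some $c_0>0$. The latter is the usual safe-load condition. Assumptions \eqref{W}--\eqref{load} are in force throughout. We let $\eps\in(0,1]$ and $\nu\in[0,1]$, and we consider two amplitudes:
$$\lambda=1\ \ \text{(large deformations)},\qquad\lambda=\eps\ \ \text{(small deformations)}.$$
In both cases we set $\kappa:=\eps/\lambda$. Let $\Phi_t$ be the flow of $\lambda w$. At time $t$ the body occupies $\Omega_t:=\Phi_t(\Omega)$, and we put $Q:=\{(t,y)\ |\ 0<t<T,\ y\in\Omega_t\}$. The Eulerian velocity is denoted by $\lambda v$, and $\Dt:=\partial_t+\lambda v{\cdot}\nabla$ is the material derivative.

We recall the Eulerian form of the multiplicative model, cf.\ \cite{Simo}. Write $\Fel=\exp(h)O$ with $O\in{\rm SO}(d)$. The deviatoric elastic Cauchy stress is $DW(h)$, the deviatoric Mandel stress is $O^\top DW(h)O$, and the flow rule is
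\begin{equation}\label{flow}
\dot F_{\rm pl}\Fpl^{-1}\in N_{\eps K}\big(O^\top DW(h)O\big).
\end{equation}
Define
$$e:=h/\eps,\quad W_\eps(e):=\eps^{-2}W(\eps e),\quad\sigma:=DW_\eps(e),\quad\lambda p:=O\dot F_{\rm pl}\Fpl^{-1}O^\top.$$
Then \eqref{flow} says that $p\in N_K(\sigma)$. For antisymmetric $A$ the function $s\mapsto p{:}(\exp(sA)\sigma\exp(-sA))$ is maximal at $s=0$, so $p$ commutes with $\sigma$. As $DW$ is an equivariant bijection, $\sigma$ and $h$ have the same eigenspaces. Hence $p$ commutes with $h$. It follows that $\Fel$ and $b:=\exp(2h)$ satisfy
\begin{equation}\label{Fel}
\Dt\Fel=\lambda(\nabla v-p)\Fel,\qquad\Dt b=\lambda(\nabla v-p)b+\lambda b(\nabla v-p)^\top.
\end{equation}
The differential $D\log(b)$ is self-adjoint, and it maps every symmetric $A$ commuting with $b$ to $b^{-1}A$. The equation for $b$ is therefore equivalent to
\begin{equation}\label{strain}
\kappa\Dt e=Ev-p+\Gz(\eps e)\nabla v,
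\end{equation}
where $\Gz(h)L:=\frac12D\log(b)[Lb+bL^\top]-L^\sy$. For the same reason, $A{:}\Gz(h)L=0$ whenever the symmetric matrix $A$ commutes with $h$. We cut off $\Gz$ outside the bounded range of $h$ allowed by $\sigma\in K$. Then
\begin{equation}\label{G}
\Gz\in C^2_c\big(\Dz;{\rm Lin}(\Mz;\Dz)\big),\quad\Gz(0)=0,\quad DW(h){:}\Gz(h)L=0.
\end{equation}
The proofs use nothing about $\Gz$ beyond \eqref{G}. They thus cover models based on the Jaumann rate as well.

\begin{definition}[Finite-plasticity solutions]\label{sol}
Let $e^0\in L^\infty(\Omega;\Dz)$ satisfy $DW_\eps(e^0)\in K$ a.e. A \emph{finite-plasticity solution} is a triple
$$v\in L^2(0,T;H^1(\Rz^d;\Rz^d)),\qquad e\in L^\infty(Q;\Dz),\qquad p\in L^2(Q;\Dz)$$
such that, with $u:=v-w$ and $\sigma:=DW_\eps(e)$, the following holds.
\begin{itemize}
\item[(i)] For a.e.\ $t$ the field $u(t)$ belongs to $V(\Omega_t)$ and vanishes outside $\Omega_t$, and
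\begin{equation}\label{equil}
\int_{\Omega_t}(\sigma+\nu Ev-\varrho){:}Ez=0\qquad\forall z\in V(\Omega_t).
\end{equation}
\item[(ii)] $p\in N_K(\sigma)$ a.e.\ in $Q$.
\item[(iii)] For all $\tau\in C^\infty_c([0,T)\times\Rz^d;\Dz)$,
$$\int_Q\Big(\kappa e{:}\Dt\tau+\tau{:}\big(Ev-p+\Gz(\eps e)\nabla v\big)\Big)+\kappa\int_\Omega e^0{:}\tau(0)=0.$$
\end{itemize}
\end{definition}

The fields $e,\sigma,p$ are always extended by zero outside $Q$. The {\it deformation} $\varphi(t):\Omega\to\Omega_t$ is the flow of $\lambda v$. It preserves volume, and \eqref{strain} holds along almost every trajectory, see Lemma~\ref{transport}.

The multiplicative variables can be recovered from a solution. Solve the first equation in \eqref{Fel} with $\Fel(0)=\exp(\eps e^0)$. Then $\Fel\Fel^\top=\exp(2\eps e)$, since both sides solve the second equation. Moreover, $\Fpl:=\Fel^{-1}\nabla\varphi$ satisfies \eqref{flow}. Here $\nabla\varphi$ is the derivative in measure of the flow, which solves the linearized differential equation \cite{LBL}.

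\begin{proposition}\label{exist}
If $\nu>0$, a finite-plasticity solution exists for every $e^0$ as in Definition~\ref{sol}.
\end{proposition}

This auxiliary fact ensures that the theorems below are not empty. It is proved in the Appendix by combining arguments of \cite{LM} and \cite{Yudovich}. We make no existence claim for $\nu=0$.

We now turn to the limit problems. For a smooth bounded domain $U$, the admissible stresses and velocities are
\begin{align*}
\Sigma(t,U)&:=\Big\{\tau\in L^\infty(U;K)\ \Big|\ \int_U(\tau-\varrho(t)){:}Ez=0\ \ \forall z\in V(U)\Big\},\\
\UU(U)&:=\{u\in L^1(\Rz^d;\Rz^d)\ |\ Eu\text{ is a finite measure},\ \dv u=0,\ u=0\text{ off }U\}.
\end{align*}
Let $\tau\in\Sigma(t,U)$ and $p=Eu+1_Ua$, with $u\in\UU(U)$ and $a\in L^2(U;\Dz)$. The dissipation and the stress-strain duality of \cite{KT} are
$$\RR(p):=\int_{\Rz^d}R\Big(\frac{{\rm d}p}{{\rm d}|p|}\Big)\dd|p|,\qquad\langle\tau,p\rangle:=\int_{\Rz^d}\varrho(t){:}\dd Eu+\int_U\tau{:}a.$$
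The measure $p$ may charge $\partial U$, which corresponds to slip along the boundary.

\begin{definition}[Limit solutions]\label{limsol}
Consider measurable $(v,\sigma)$ such that, for a.e.\ $t$,
\begin{gather*}
u(t):=v(t)-w(t)\in\UU(U_t),\qquad\sigma(t)\in\Sigma(t,U_t),\\
\RR(p(t))=\langle\sigma(t),p(t)\rangle,\qquad\text{where }\ p(t):=Eu(t)+1_{U_t}a(t),
\end{gather*}
and such that $|Eu(t)|(\Rz^d)$ is essentially bounded. We call $(v,\sigma)$
\begin{itemize}
\item a \emph{L\'evy--Mises solution} if this holds with $U_t=\Omega_t$ (for $\lambda=1$) and $a=Ew$;
\item a \emph{Prandtl--Reuss solution} if $\sigma:[0,T]\to L^2(\Omega;\Dz)$ is Lipschitz and this holds with $U_t=\Omega$ and $a=Ew-\dot\sigma$.
\end{itemize}
\end{definition}

These are the standard weak forms of $Ev\in N_K(\sigma)$ and of $Ev-\dot\sigma\in N_K(\sigma)$, see \cite{Suquet,Temam,DDM,BF}.

To each finite-plasticity solution we attach the numbers
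$$\Lambda:=8+\log\big(1+\|\nabla v\|_{L^2(Q)}\big),\qquad\omega:=\sqrt\eps\,\Lambda.$$
We shall consider sequences of solutions $(v_\eps,e_\eps,p_\eps)$ such that
\begin{equation}\label{hyp}
\eps\to0,\qquad\nu_\eps\to0,\qquad\omega_\eps\to0.
\end{equation}
If $\nu>0$, then $\Lambda\le c(1+|\log\nu|)$ by \eqref{Sbound} below. Hence {\it \eqref{hyp} holds for every sequence of solutions with $\eps\to0$, $\nu_\eps\to0$, and $\sqrt\eps\,|\log\nu_\eps|\to0$}.

\begin{theorem}[Finite plasticity converges to rigid plasticity]\label{main}
Let $\lambda=1$, and let $(v_\eps,e_\eps,p_\eps)$ be finite-plasticity solutions satisfying \eqref{hyp}, with arbitrary initial data. Then there is a L\'evy--Mises solution $(v,\sigma)$ such that, along a subsequence,
\begin{equation}\label{conv}
\begin{aligned}
&\sigma_\eps\to\sigma\quad\text{weakly$*$ in }L^\infty((0,T)\times\Rz^d),\\
&(v_\eps,p_\eps)\to(v,p)\quad\text{weakly$*$ as measures on }[0,T]\times\Rz^d,\\
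&\int_0^t\!\!\int_{\Rz^d}R(p_\eps)\to\int_0^t\RR(p)\quad\text{for all }t\in[0,T].
\end{aligned}
\end{equation}
For all $\theta^0\in L^\infty(\Omega)$, each weak$*$ limit point $\theta$ of $\theta^0\circ\varphi_\eps^{-1}$ along this subsequence solves $\partial_t\theta+\dv(\theta v)=0$ with $\theta(0)=\theta^0$. If $v\in L^1(0,T;BV(\Rz^d;\Rz^d))$, then $\varphi_\eps(t)\to\varphi(t)$ in $L^2(\Omega;\Rz^d)$ for all $t$, where $\varphi$ is the flow of $v$.
\end{theorem}

L\'evy--Mises solutions are in general not unique \cite{BF}, but their power is. Define
$$\PP(t):=\int_{\Omega_t}\sigma(t){:}Ew(t),\qquad m(t):=\max_{\tau\in\Sigma(t,\Omega_t)}\int_{\Omega_t}\tau{:}Ew(t).$$
For $\varrho=0$, the function $\PP$ is the rescaled power of the boundary tractions without its viscous part. The function $m$ is the value which limit analysis predicts from the current shape and the current loading.

\begin{theorem}[Error estimate]\label{rate}
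There is a constant $c$, depending only on $\Omega$, $T$, $W$, $K$, $\Gz$, $w$, and $\varrho$, such that every finite-plasticity solution with $\lambda=1$ satisfies
$$\int_0^T|\PP(t)-m(t)|\dd t\le c\,\big(\omega+\nu^{1/6}\big).$$
\end{theorem}

For instance, for $\nu=\eps^N$ with $N\ge3$ the error is $O(\sqrt\eps\,|\log\eps|)$. No regularity of the rigid-plastic solution is assumed.

\begin{theorem}[Linearization without hardening]\label{small}
Let $\lambda=\eps$, and let $(v_\eps,e_\eps,p_\eps)$ be finite-plasticity solutions satisfying \eqref{hyp}, with $e^0_\eps\to\sigma^0\in\Sigma(0,\Omega)$ in $L^2$. Then
$$\sup_{t\in[0,T]}\|\sigma_\eps(t)-\sigma(t)\|_2\to0,$$
where $\sigma$ is the unique Prandtl--Reuss stress with $\sigma(0)=\sigma^0$. Along a subsequence, \eqref{conv} holds for a Prandtl--Reuss solution $(v,\sigma)$, and for all $t\in[0,T]$
$$\frac{\varphi_\eps(t)-\id}{\eps}\to\int_0^tv(s)\dd s\quad\text{weakly in }L^{4/3}(\Omega;\Rz^d).$$
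\end{theorem}

\section{Proofs}

Subsections \ref{sec:energy}--\ref{sec:apriori} contain the estimates on solutions, for both amplitudes at once. Smooth test stresses are constructed in Subsection~\ref{sec:smooth}. The three theorems are then proved in Subsections \ref{sec:main}--\ref{sec:small}.

Constants $c$ depend only on the data listed in Theorem~\ref{rate}. In particular, they do not depend on $\eps$, $\nu$, $\delta$, on integrability exponents, or on the solution. Space integrals without a domain are taken over the current configuration. We fix an even mollifier $\eta_\delta\ge0$ supported in the ball of radius $\delta$. Recall that $\kappa\lambda=\eps\le\kappa\le1$. As $\sigma\in K$, assumptions \eqref{W} and \eqref{G} give
\begin{equation}\label{taylor}
|e|\le c,\qquad|\sigma-e|+\big|W_\eps(e)-\tfrac12|e|^2\big|+|D^2W(\eps e)-{\rm Id}|+|\Gz(\eps e)|\le c\eps.
\end{equation}

\subsection{Energy identity}\label{sec:energy}

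\begin{lemma}[Basic properties]\label{basic}
Every finite-plasticity solution satisfies $|p|\le c|\nabla v|$ a.e. There is a pressure $\pi$ such that, for a.e.\ $t$, the field $S:=\sigma+\nu Ev-\varrho-\pi I$ is divergence free in $\Omega_t$ and
\begin{equation}\label{Sbound}
\|S\|_r+\nu\|\nabla u\|_r\le cr\qquad\forall r\in[2,\infty).
\end{equation}
For all Lipschitz $\tau:[0,T]\times\Rz^d\to\Dz$ and all $0\le s\le t\le T$,
\begin{align}
&\kappa\Big[\int\big(W_\eps(e)-e{:}\tau\big)\Big]_s^t+\int_s^t\!\!\int\big(R(p)-\tau{:}p+\nu Ev{:}Eu\big)\nonumber\\
&\quad=\int_s^t\!\!\int\Big((\sigma-\tau){:}Ew-\kappa e{:}\partial_t\tau+(\varrho-\tau){:}Eu\Big)\nonumber\\
&\qquad-\int_s^t\!\!\int\Big(\eps e{:}(v{\cdot}\nabla\tau)+\tau{:}\Gz(\eps e)\nabla v\Big).\label{energy}
\end{align}
\end{lemma}

\begin{proof}
Along a.e.\ trajectory, $\sigma$ is absolutely continuous with values in $K$, and
\begin{equation}\label{sigmadot}
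\kappa\Dt\sigma=D^2W(\eps e)\big(Ev-p+\Gz(\eps e)\nabla v\big).
\end{equation}
For a.e.\ $t$ the function $s\mapsto p(t){:}\sigma(s)$ is maximal at $s=t$, so $p{:}\Dt\sigma=0$. Multiplying \eqref{sigmadot} by $p$ we get $\frac12|p|^2\le c|p||\nabla v|$.

By \eqref{equil}, the field $z=\nu u$ solves the Stokes problem of Lemma~\ref{stokes} with the bounded datum $H=\varrho-\sigma-\nu Ew$. This is also true for $\nu=0$. Taking $\pi=q$ we obtain \eqref{Sbound}.

Finally, we apply the chain rule along trajectories and integrate over $\Omega$. By \eqref{G} and $\sigma{:}p=R(p)$ we get
$$\kappa\Big[\int W_\eps(e)\Big]_s^t=\int_s^t\!\!\int\big(\sigma{:}Ev-R(p)\big).$$
For smooth $\tau$, and by approximation for Lipschitz $\tau$, we get in the same way
\begin{equation}\label{tested}
\kappa\Big[\int e{:}\tau\Big]_s^t=\int_s^t\!\!\int\Big(\tau{:}\big(Ev-p+\Gz(\eps e)\nabla v\big)+\kappa e{:}\partial_t\tau+\eps e{:}(v{\cdot}\nabla\tau)\Big).
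\end{equation}
Subtracting these identities and using \eqref{equil} with $z=u$ gives \eqref{energy}.
\end{proof}

Let us choose $\tau=\varrho$ in \eqref{energy}. We have $R(p)-\varrho{:}p\ge c_0|p|$ by \eqref{safe}. Moreover $2Ev{:}Eu\ge|Eu|^2-|Ew|^2$ and $\|\nabla u\|_2^2=2\|Eu\|_2^2$. With \eqref{taylor} and Poincar\'e's inequality we obtain
\begin{equation}\label{diss0}
\int_s^t\big(\|p\|_1+\nu\|\nabla u\|_2^2\big)\le c\Big(t-s+\kappa+\eps\int_s^t\|\nabla u\|_1\Big).
\end{equation}

\subsection{The rate equation}\label{sec:rateeq}

We now differentiate the force balance along the flow. The computation is done by duality, so that it needs no regularity beyond Definition~\ref{sol}.

\begin{lemma}[Rate equation]\label{rateeq}
There are matrix fields $A,B$ on $Q$ with
\begin{equation}\label{Y}
Y:=|A|+|B|\le c\Big(1+|p|+\eps|u|+\eps\big(1+|S|+\nu|\nabla u|\big)\big(1+|\nabla u|\big)\Big)
\end{equation}
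such that, for all $H\in C_c^\infty((0,T)\times\Rz^d;\Mz)$,
\begin{equation}\label{dual}
\int_Q\nabla u{:}(H-\kappa\nu\Dt H)=\int_Q(A{:}\nabla z+B{:}Z).
\end{equation}
Here $z(t)$ and $Z(t)=H(t)-Ez(t)+q(t)I$ are given by Lemma~\ref{stokes} on $\Omega_t$.
\end{lemma}

\begin{proof}
The fields $z,q,Z$ are smooth on $\overline Q$ and vanish for $t$ near $0$ and $T$. As $\dv u=0$,
\begin{equation}\label{split}
\nu\int_Q\nabla u{:}\Dt H=\nu\int_Q\nabla u{:}\Dt Z+\nu\int_QEu{:}\Dt Ez.
\end{equation}

{\it Step 1: The first term.} Since $\dv\partial_tZ=0$, we have $\int\nabla u{:}\partial_tZ=0$. Suppose for a moment that $u$ is smooth, solenoidal, and compactly supported in $\Omega_t$, and that $v=w+u$. We integrate by parts twice, using first $\dv Z=0$ and then $\dv v=0$:
$$\int\partial_ju_i\,v_k\,\partial_kZ_{ij}=-\int u_i\,\partial_jv_k\,\partial_kZ_{ij}=\int\partial_ku_i\,\partial_jv_k\,Z_{ij}.$$
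The outer terms are continuous with respect to $u\in H^1$, so they agree for all $u\in V(\Omega_t)$. Thus
\begin{equation}\label{first}
\int_Q\nabla u{:}\Dt Z=\lambda\int_QZ{:}(\nabla u\nabla v).
\end{equation}

{\it Step 2: The second term.} Put $g:=\nu Ew-\varrho$, so that $\nu Eu=S-\sigma-g+\pi I$. The field $S$ is symmetric and $\Dt Ez$ is trace free. Hence
$$\nu\int_QEu{:}\Dt Ez=\int_QS{:}\Dt\nabla z-\int_Q(\sigma+g){:}\Dt Ez.$$
We have $\Dt\nabla z=\nabla\Dt z-\lambda\nabla z\nabla v$ and
$$\Dt z=(\partial_t+\lambda w{\cdot}\nabla)z+\lambda(\nabla z)u\in H_0^1(\Omega_t;\Rz^d),$$
because $z$ vanishes on $\partial\Omega_t$ and this boundary moves with velocity $\lambda w$. As $\dv S=0$, the term $\nabla\Dt z$ does not contribute. In the last integral we integrate by parts along trajectories. This gives
\begin{equation}\label{second}
\nu\int_QEu{:}\Dt Ez=-\lambda\int_Q(S\nabla v^\top){:}\nabla z+\int_Q\Dt(\sigma+g){:}Ez.
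\end{equation}

{\it Step 3: Conclusion.} By \eqref{sigmadot} we have $\kappa\Dt\sigma=Eu+A_0$, with the symmetric field
$$A_0:=Ew+\big(D^2W(\eps e)-{\rm Id}\big)Ev+D^2W(\eps e)\big(\Gz(\eps e)\nabla v-p\big).$$
From $\int Z{:}\nabla u=0$ we get $\int Eu{:}Ez=\int\nabla u{:}H$. We insert \eqref{first} and \eqref{second} into \eqref{split} and multiply by $\kappa$. The result is \eqref{dual} with
$$A:=\eps S\nabla v^\top-A_0-\kappa\partial_tg-\eps v{\cdot}\nabla g,\qquad B:=-\eps\nu\nabla u\nabla v.$$
The bound \eqref{Y} follows from \eqref{taylor}.
\end{proof}

\subsection{A priori bounds}\label{sec:apriori}

Set $\Lambda':=\Lambda/(\Lambda-1)$ and $\alpha:=\Lambda/(\Lambda-2)$, so that $1<\Lambda'<\alpha\le4/3$.

\begin{lemma}[Logarithmic gradient bound]\label{logb}
There is $c_*\in(0,1)$ such that every finite-plasticity solution with $\omega\le c_*$ satisfies, for $0\le s\le t\le T$,
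\begin{align}
&\int_0^T\|\nabla u\|_\alpha\le c\Lambda,\label{grad}\\
&\int_s^t\big(\|p\|_1+\nu\|\nabla u\|_2^2+\|Y\|_1\big)\le c\,(t-s+\kappa+\omega^2).\label{diss}
\end{align}
\end{lemma}

\begin{proof}
Let $X:=\int_0^T\|\nabla u\|_\alpha$, which is finite. By the inequalities of H\"older and Young, every function $f$ satisfies
$$\|f\|_\alpha\le\|f\|_1^{1-4/\Lambda}\|f\|_2^{4/\Lambda}\le\exp(4)\big(\|f\|_1+\exp(-\Lambda)\|f\|_2\big).$$
We apply this to $\nabla u$ and to $p$. The definition of $\Lambda$, the bound $|p|\le c|\nabla v|$, and \eqref{diss0} give
\begin{equation}\label{interp}
X\le c\Big(1+\int_0^T\|\nabla u\|_1\Big),\qquad\int_0^T\|p\|_\alpha\le c(1+\eps X).
\end{equation}
Since $1/\Lambda'=1/\Lambda+1/\alpha$, estimate \eqref{Sbound} with $r=\Lambda$ yields
\begin{equation}\label{product}
\big\|(1+|S|+\nu|\nabla u|)(1+|\nabla u|)\big\|_{\Lambda'}\le c\Lambda(1+\|\nabla u\|_\alpha).
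\end{equation}
From \eqref{Y}, \eqref{interp}, and \eqref{product} we infer that
\begin{equation}\label{YL}
\int_0^T\|Y\|_{\Lambda'}\le c\big(1+\eps\Lambda(1+X)\big).
\end{equation}

By Lemma~\ref{stokes}, the map $H\mapsto(\nabla z,Z)$ is bounded on $L^2(Q)$, and at a.e.\ time $\|\nabla z\|_\Lambda+\|Z\|_\Lambda\le c\Lambda\|H\|_\infty$. Its adjoint thus maps each square-integrable pair $(A,B)$ to a field $f$ with
$$\|f\|_{L^1(Q)}\le c\Lambda\int_0^T\big\||A|+|B|\big\|_{\Lambda'}.$$
By truncation, the adjoint extends to all pairs for which the right-hand side is finite. Hence \eqref{dual} states that
$$\nabla u+\kappa\nu\Dt\nabla u=f\quad\text{in }(0,T)\times\Rz^d,\qquad\|f\|_{L^1}\le c\Lambda\int_0^T\|Y\|_{\Lambda'},$$
in the sense of distributions, with $f$ extended by zero.

If $\nu=0$, then $\nabla u=f$. If $\nu>0$, then $\nabla u\in L^\infty(0,T;L^2)$ by \eqref{Sbound}, and Lemma~\ref{transport} gives $\kappa\nu\Dt|\nabla u|+|\nabla u|\le|f|$ along a.e.\ trajectory. We integrate this inequality and use $\nu\|\nabla u\|_1\le c$. In both cases,
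$$\int_0^T\|\nabla u\|_1\le c+\|f\|_{L^1}.$$
Together with \eqref{interp} and \eqref{YL}, this shows that
$$X\le c\Lambda+c\,\eps\Lambda^2(1+X).$$
If $\eps\Lambda^2=\omega^2$ is small, we absorb the last term and get \eqref{grad}. Estimate \eqref{diss} then follows from \eqref{diss0}, \eqref{Y}, and \eqref{product}.
\end{proof}

At the level of the velocity the logarithm disappears.

\begin{lemma}[Velocity bounds]\label{velocity}
If $\omega\le c_*$, then for $0\le s\le t\le T$ and $\delta\in(0,1)$
\begin{align}
&\int_s^t\|u\|_{4/3}\le c\,(t-s+\kappa+\omega^2),\label{vel}\\
&\int_0^T\|u-\eta_\delta*u\|_{4/3}\le c\,(\delta^{1/8}+\kappa).\label{comp}
\end{align}
\end{lemma}

\begin{proof}
Let $\XX$ be the dual of $W^{1,4}(\Rz^d;\Mz)$. We read \eqref{dual} as the equation $\nabla u+\kappa\nu\partial_t\nabla u=f_1+f_2$ in $\XX$, where
$$f_1(H):=\int(A{:}\nabla z+B{:}Z),\qquad f_2(H):=\eps\nu\int\nabla u{:}(v{\cdot}\nabla H).$$
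Lemma~\ref{stokes} gives $|f_1(H)|\le c\|Y\|_1\|H\|_{C^{0,1/8}}$. As $d\le3$, the space $W^{1,4}$ embeds into $C^{0,1/4}$, and $\|H-\eta_\delta*H\|_{C^{0,1/8}}\le c\delta^{1/8}\|H\|_{C^{0,1/4}}$. Therefore
$$\|f_1\|_\XX\le c\|Y\|_1,\qquad\|f_1-\eta_\delta*f_1\|_\XX\le c\delta^{1/8}\|Y\|_1.$$
Moreover $\|f_2\|_\XX\le c\eps\nu\|\nabla u\|_2\|v\|_4\le c\eps\nu(1+\|\nabla u\|_2^2)$. By \eqref{diss}, this implies $\int_0^T\|f_2\|_\XX\le c\eps$.

Let $N$ be one of the seminorms $f\mapsto\|f\|_\XX$ and $f\mapsto\|f-\eta_\delta*f\|_\XX$. By \eqref{Sbound} we have $\kappa\nu N(\nabla u)\le c\kappa$. The variation-of-constants formula, or the equation itself if $\nu=0$, gives
$$\int_s^tN(\nabla u)\le c\kappa+\int_s^t\big(N(f_1)+N(f_2)\big).$$
Finally, $\|\tilde u\|_{4/3}\le c\|\nabla\tilde u\|_\XX$ for all $\tilde u$ supported in a fixed ball. Indeed, on that ball every $L^4$ field is the divergence of a $W^{1,4}(\Rz^d)$ field of comparable norm. Both claims now follow from \eqref{diss}.
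\end{proof}

\subsection{Smooth test stresses}\label{sec:smooth}

We regularize stresses by inward translation and convolution, as in \cite{KT,Temam}, and keep track of the errors.

Let $U$ be one of the domains $\Omega_t$, and let $U^\delta:=\{\dist(\cdot,U)<(1+\|w\|_\infty)\delta\}$. There are finitely many $\chi_j\in C_c^\infty(\Rz^d;[0,1])$, vectors $n_j$, and $\delta_0\in(0,1)$ such that, for $\delta\le\delta_0$, we have $\sum_j\chi_j=1$ on $U^\delta$ and
$$\overline{B_\delta(y+\delta n_j)}\subset U\qquad\forall y\in\supp\chi_j\cap\overline{U^\delta}.$$
Indeed, one takes $n_j=0$ on an interior patch and a large multiple of an inner normal on each small boundary patch. All bounds on these objects can be taken uniform in $t$. For $f\in L^1(U)$, extended by zero, we set
$$f^j:=(\eta_\delta*f)(\cdot+\delta n_j),\qquad M_\delta f:=\sum\nolimits_j\chi_jf^j.$$
On $U^\delta$ the values of $M_\delta f$ are averages of values of $f$ at points of $U$ within distance $c\delta$. Since $K$ is convex, for all $f\in L^\infty(U;K)$ and $|t-s|\le\delta$ the field $\tau:=\varrho(t)+M_\delta(f-\varrho(s))$ satisfies
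\begin{equation}\label{M}
\dist(\tau,K)\le c\delta\ \text{ and }\ |\nabla\tau|\le\frac c\delta\ \text{ on }U^\delta,\qquad\Big|\int_U(\tau-f){:}Ew(s)\Big|\le c\delta.
\end{equation}
For the last bound, integrate $M_\delta(f-\varrho(s)){:}Ew(s)$ over $\Rz^d$ instead of $U$, which costs $c\delta$, and move the convolutions onto $\chi_jEw(s)$.

\begin{lemma}[Equilibrium defect]\label{defect}
Let $\Xi$ be a symmetric divergence-free matrix field on $U$ which belongs to $L^r$ for all $r<\infty$. For $u\in\UU(U^\delta)$ put $J:=\int_{\Rz^d}M_\delta\Xi^\dev{:}\dd Eu$. Then
\begin{equation}\label{dBD}
|J|\le c\,\delta^{3/4}\|\Xi\|_{12}\,|Eu|(\Rz^d).
\end{equation}
If in addition $u\in H^1$, then for $r\ge2$ and $r'=r/(r-1)$
\begin{equation}\label{dH}
|J|\le c\,\delta\|\Xi\|_r\|\nabla u\|_{r'},\qquad|J|\le c\,\|u\|_{4/3}\max\nolimits_j\|\Xi-\Xi^j\|_4.
\end{equation}
\end{lemma}

\begin{proof}
As $\dv u=0$, we may replace $\Xi^\dev$ by $\Xi$. Each $\Xi^j$ is smooth and symmetric, and $\dv\Xi^j=0$ on the support of $\chi_ju$. We integrate by parts and use $\sum_j\nabla\chi_j=0$ on $U^\delta$ to get
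$$J=-\sum_j\int_{\Rz^d}\Xi^j{:}(u\otimes\nabla\chi_j)=\sum_j\int_{\Rz^d}(\Xi-\Xi^j){:}(u\otimes\nabla\chi_j).$$
This proves the second bound in \eqref{dH}. Moving the convolution onto $u\otimes\nabla\chi_j$ gives
\begin{equation}\label{shift}
|J|\le c\|\Xi\|_r\Big(\delta\|u\|_{r'}+\sup_{|k|\le c\delta}\|u(\cdot+k)-u\|_{r'}\Big),
\end{equation}
and the first bound in \eqref{dH} follows.

Let $\Gamma$ be the fundamental solution of the Laplacian. The field $u$ has compact support and $\Delta u=2\dv Eu$. Hence
\begin{equation}\label{repr}
u_i=2\sum\nolimits_l\partial_l\Gamma*(Eu)_{il}.
\end{equation}
The kernel $\nabla\Gamma$ belongs to $L^{12/11}_{\rm loc}$. Its differences belong to $L^{12/11}(\Rz^d)$, and by scaling $\|\nabla\Gamma(\cdot+k)-\nabla\Gamma\|_{12/11}=c|k|^{1-d/12}$. As $1-d/12\ge3/4$, estimate \eqref{dBD} follows from \eqref{shift} with $r=12$.
\end{proof}

If $\tau\in\Sigma(t,U)$, then Lemma~\ref{stokes} with $H=\tau-\varrho(t)$ has the solution $z=0$. It therefore provides a symmetric field $\Xi$, depending linearly on $\tau-\varrho(t)$, with
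\begin{equation}\label{Xi}
\dv\Xi=0\ \text{ in }U,\qquad\Xi^\dev=\tau-\varrho(t),\qquad\|\Xi\|_r\le cr\quad\forall r\ge2.
\end{equation}
This gives a short proof of the following classical inequality \cite{KT}. We write $p^{\rm ac}$ for the density of the absolutely continuous part of $p$.

\begin{lemma}[Duality inequality]\label{duality}
Let $\tau\in\Sigma(t,U)$ and $p=Eu+1_Ua$, with $u\in\UU(U)$ and $a\in L^2(U;\Dz)$. Then
$$\RR(p)-\langle\tau,p\rangle\ge\int_U\big(R(p^{\rm ac})-\tau{:}p^{\rm ac}\big)\ge0.$$
\end{lemma}

\begin{proof}
The fields $\tau_\delta:=\varrho(t)+M_\delta(\tau-\varrho(t))$ converge to $\tau$ boundedly a.e.\ in $U$. By \eqref{Xi} and \eqref{dBD} we have $\int_{\Rz^d}\tau_\delta{:}\dd p\to\langle\tau,p\rangle$. Using \eqref{M} on the singular part of $p$ we find
$$\RR(p)-\int_{\Rz^d}\tau_\delta{:}\dd p\ge\int_U\big(R(p^{\rm ac})-\tau_\delta{:}p^{\rm ac}\big)-c\delta|p|(\Rz^d).$$
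It remains to let $\delta\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sec:main}

We identify the limit for both amplitudes at once. Let $U_t=\Omega_t$ if $\lambda=1$, and $U_t=\Omega$ if $\lambda=\eps$. Under \eqref{hyp} the bounds of Subsection~\ref{sec:apriori} apply for small $\eps$. In particular, $\nu_\eps Ev_\eps\to0$ in $L^2$ by \eqref{diss}. We pass to the limit in \eqref{equil} with smooth compactly supported test fields, which are dense in $V(U_t)$. Since $K$ is convex, every weak$*$ limit point $\bar\sigma$ of $\sigma_\eps$ satisfies
\begin{equation}\label{admissible}
\bar\sigma(t)\in\Sigma(t,U_t)\quad\text{for a.e.\ }t.
\end{equation}

\begin{lemma}[Passage to the limit]\label{limit}
Assume \eqref{hyp}. If $\lambda=\eps$, assume also that $e_\eps(t)\to\sigma(t)$ in $L^2(\Rz^d)$ uniformly in $t$, where $\sigma:[0,T]\to L^2(\Omega;\Dz)$ is Lipschitz. Then \eqref{conv} holds along a subsequence. The limit is a L\'evy--Mises solution if $\lambda=1$ and a Prandtl--Reuss solution if $\lambda=\eps$. Moreover, $\int_0^tu_\eps\to\int_0^tu$ in distributions for every $t$.
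\end{lemma}

\begin{proof}
By \eqref{diss} and \eqref{vel} we may assume that $\sigma_\eps\to\sigma$ weakly$*$ in $L^\infty$ and that $(u_\eps,p_\eps)\to(u,p)$ weakly$*$ as measures. Let $a$ be as in Definition~\ref{limsol}. For a fixed smooth $\tau$, the last integral in \eqref{energy} is $O(\eps\Lambda_\eps)$ by \eqref{grad}, so it vanishes in the limit. We choose $\tau=\varrho$ and use $\nu Ev{:}Eu\ge-c\nu$. This gives
\begin{equation}\label{limsup}
\limsup_{\eps\to0}\int_s^t\!\!\int\big(R(p_\eps)-\varrho{:}p_\eps\big)\le\int_s^t\!\!\int_{U_{t'}}(\sigma-\varrho){:}a\dd y\dd t'.
\end{equation}
Indeed, the terms with the factor $\kappa$ tend to zero if $\lambda=1$. If $\lambda=\eps$, they produce the contribution $-(\sigma-\varrho){:}\dot\sigma$ on the right-hand side.

The right-hand side of \eqref{limsup} is $O(t-s)$. By \eqref{safe}, the time marginal of any limit point of $|p_\eps|$ therefore has a bounded density. Hence $p=p(t)\dd t$ with $|p(t)|(\Rz^d)$ essentially bounded, and $p_\eps\to p$ weakly$*$ on each set $[0,t]\times\Rz^d$. Passing to the limit in \eqref{tested} we obtain, for all smooth $\tau$ and all $t$,
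$$\int_0^t\!\!\int\tau{:}Eu_\eps\to\int_0^t\Big(\int_{\Rz^d}\tau{:}\dd p(s)-\int_{U_s}\tau{:}a\Big)\dd s.$$
For $t=T$ this says that $Eu=p-1_{U_t}a$. As $\dv u=0$ and $u$ has compact support, \eqref{repr} shows that $u$ is a function. Thus $u(t)\in\UU(U_t)$ and $p(t)=Eu(t)+1_{U_t}a(t)$ for a.e.\ $t$. For general $t$ the same limit relation and \eqref{repr} give $\int_0^tu_\eps\to\int_0^tu$.

By the definition of the duality, \eqref{limsup} now reads
$$\limsup_{\eps\to0}\int_0^t\!\!\int R(p_\eps)\le\int_0^t\langle\sigma,p\rangle.$$
On the other hand, \eqref{admissible}, Lemma~\ref{duality}, and Reshetnyak's lower semicontinuity theorem yield
$$\int_0^t\langle\sigma,p\rangle\le\int_0^t\RR(p)\le\liminf_{\eps\to0}\int_0^t\!\!\int R(p_\eps).$$
Hence $\RR(p)=\langle\sigma,p\rangle$ for a.e.\ $t$, and the dissipation converges.
\end{proof}

For $\lambda=1$ the lemma proves \eqref{conv}. It remains to treat the deformations.

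Let $\theta_\eps(t):=\theta^0\circ\varphi_\eps(t)^{-1}$, extended by zero. These functions are uniformly bounded and solve $\partial_t\theta_\eps+\dv(\theta_\eps v_\eps)=0$. By \eqref{vel} with $\kappa=\eps$, for $\chi\in C_c^\infty(\Rz^d)$ we have
$$\Big|\int_{\Rz^d}(\theta_\eps(t)-\theta_\eps(s))\chi\Big|\le c\|\theta^0\|_\infty\|\nabla\chi\|_\infty\big(|t-s|+\eps+\omega_\eps^2\big).$$
Consider a subsequence along which $\theta_\eps\to\theta$ weakly$*$. By the Arzel\`a--Ascoli argument, $\theta$ is weakly$*$ continuous in time, and $\theta_\eps(t)\to\theta(t)$ weakly$*$, uniformly in $t$.

Now let $\chi\in C_c^\infty([0,T)\times\Rz^d)$. For fixed $\delta$, the fields $\eta_\delta*(\theta_\eps\nabla\chi)$ converge uniformly to the continuous field $\eta_\delta*(\theta\nabla\chi)$. By \eqref{comp},
$$\int_0^T\!\!\int_{\Rz^d}\theta_\eps u_\eps{\cdot}\nabla\chi=\int_0^T\!\!\int_{\Rz^d}u_\eps\cdot\eta_\delta*(\theta_\eps\nabla\chi)+O(\delta^{1/8}+\eps).$$
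Letting first $\eps\to0$ and then $\delta\to0$, we see that the left-hand side tends to $\int_0^T\!\int_{\Rz^d}\theta u{\cdot}\nabla\chi$. Thus $\partial_t\theta+\dv(\theta v)=0$ and $\theta(0)=\theta^0$.

If $v\in L^1(0,T;BV)$, Lemma~\ref{transport} gives $\theta(t)=\theta^0\circ\varphi(t)^{-1}$, so no further subsequence is needed. Testing with the coordinate functions, we get $\int_\Omega\theta^0\varphi_\eps(t)\to\int_\Omega\theta^0\varphi(t)$ for all $\theta^0$. So $\varphi_\eps(t)\to\varphi(t)$ weakly in $L^2$. The choice $\theta^0=1$ with the test function $|y|^2$ shows that the $L^2$ norms converge as well. This concludes the proof of Theorem~\ref{main}.\qed

\medskip

In the plastic zone the stresses converge strongly.

\begin{corollary}[Strong convergence]\label{strong}
In the setting of Theorem~\ref{main}, let $K$ be strictly convex. Let $(\hat v,\hat\sigma)$ be any L\'evy--Mises solution, with plastic strain rate $\hat p$. Then the whole sequence $\sigma_\eps$ converges to $\hat\sigma$ in $L^2(\{\hat p^{\rm ac}\ne0\})$.
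\end{corollary}

\begin{proof}
By Lemma~\ref{duality}, the stress of every L\'evy--Mises solution attains the maximum $m(t)$ for a.e.\ $t$. Hence every limit point $\sigma$ of $\sigma_\eps$ satisfies $\langle\sigma,\hat p\rangle=\langle\hat\sigma,\hat p\rangle=\RR(\hat p)$. The same lemma then gives $\sigma{:}\hat p^{\rm ac}=\hat\sigma{:}\hat p^{\rm ac}=R(\hat p^{\rm ac})$ a.e. It follows that the nonnegative functions $R(\hat p^{\rm ac})-\sigma_\eps{:}\hat p^{\rm ac}$ tend to zero in $L^1(Q)$. A nonzero linear form has only one maximizer on $K$. Therefore $\sigma_\eps\to\hat\sigma$ in measure on $\{\hat p^{\rm ac}\ne0\}$, and the claim follows by boundedness.
\end{proof}

The next statement gives a case in which the limit deformation is unique.

\begin{corollary}[Affine boundary motion]
In the setting of Theorem~\ref{main}, let $K$ be a ball, $\varrho=0$, and $w(t,y)=L(t)y$ on $Q$. Then $\varphi_\eps(t)\to\Phi_t$ in $L^2(\Omega;\Rz^d)$ for all $t$ along the whole sequence, whatever the initial stresses are.
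\end{corollary}

\begin{proof}
It suffices to show that every L\'evy--Mises solution has $u=0$. Fix $t$ and a constant $\tau\in K$ with $\tau{:}L^\sy=R(L^\sy)$. As $Eu(\Rz^d)=0$, we have
$$\RR(p)=\int\sigma{:}L^\sy\le\int\tau{:}L^\sy=\int_{\Rz^d}\tau{:}\dd p\le\RR(p).$$
If $L^\sy=0$, then $p=0$ and so $u=0$. Otherwise $p$, and hence $Eu$, is a scalar measure times $L^\sy$. The Fourier transform $\mathcal Fu$ then vanishes at every $\xi$ for which $L^\sy$ is not of the form $(k\otimes\xi)^\sy$. This excludes at most two lines of frequencies, so again $u=0$.
\end{proof}

\subsection{Proof of Theorem \ref{rate}}\label{sec:rate}

Since $\PP$ and $m$ are bounded, we may assume that $\omega\le\min\{c_*,\delta_0\}$ and $\nu^{2/9}\le\delta_0$. By weak$*$ compactness, the maximum defining $m$ is attained and $m$ is upper semicontinuous.

{\it Step 1: Lower bound on the power.} Let $\delta:=\sqrt\eps/\Lambda\le\omega$. Divide $[0,T]$ into at most $c/\delta$ closed intervals $I_k$ of length at most $\delta$. Let $t_k$ maximize $m$ on $I_k$, and let $\tau_k\in\Sigma(t_k,\Omega_{t_k})$ attain $m(t_k)$. Using the operator $M_\delta$ of $U=\Omega_{t_k}$, we define
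$$\tau(t):=\varrho(t)+M_\delta\big(\tau_k-\varrho(t_k)\big),\qquad t\in I_k.$$
For $t\in I_k$ we have $\Omega_t\subset U^\delta$ and $|\Omega_t|=|U|$. Thus the symmetric difference of $\Omega_t$ and $U$ has measure at most $c\delta$. By \eqref{M},
$$\int_{\Omega_t}\tau{:}Ew\ge m(t)-c\delta,\qquad R(p)-\tau{:}p\ge-c\delta|p|,\qquad|\tau|+|\partial_t\tau|+\delta|\nabla\tau|\le c.$$
From \eqref{Xi} and the first bound in \eqref{dH} with $r=\Lambda$ we get
$$\Big|\int(\varrho-\tau){:}Eu\Big|\le c\delta\Lambda\|\nabla u\|_\alpha.$$
Identity \eqref{energy} on $I_k$, with $\kappa=\eps$, now gives
\begin{align*}
\int_{I_k}(m-\PP)\le c\eps+c\int_{I_k}\Big(&\delta+\nu+\eps+\delta\|p\|_1+\delta\Lambda\|\nabla u\|_\alpha\\
&+\frac\eps\delta\|v\|_1+\eps\|\nabla u\|_1\Big).
\end{align*}
We sum over $k$ and use \eqref{grad}, \eqref{diss}, and \eqref{vel}. As $\eps/\delta=\delta\Lambda^2=\omega$, we obtain
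\begin{equation}\label{lower}
\int_0^T(m-\PP)\le c\Big(\frac\eps\delta+\delta\Lambda^2+\eps\Lambda+\nu\Big)\le c(\omega+\nu).
\end{equation}

{\it Step 2: Upper bound on the power.} If $\nu=0$, then $\sigma(t)\in\Sigma(t,\Omega_t)$ and so $\PP\le m$ a.e. Let $\nu>0$ and $\delta:=\nu^{2/9}$. We fix $t$ and take $U=\Omega_t$. By \eqref{Sbound} and \eqref{dBD},
$$\Big|\int M_\delta S^\dev{:}Ez\Big|\le c\delta^{3/4}\|Ez\|_1\qquad\forall z\in V(U).$$
By the Hahn--Banach theorem this functional equals $\int\xi{:}Ez$ for some $\xi\in L^\infty(U;\Dz)$ with $\|\xi\|_\infty\le c\delta^{3/4}$. The field
$$\tau:=\varrho+M_\delta(\sigma-\varrho)+\nu M_\delta Ev-\xi$$
thus satisfies the equilibrium condition in the definition of $\Sigma(t,U)$. We have $\|M_\delta Ev\|_\infty\le c\delta^{-3/2}\|Ev\|_2$. Together with \eqref{M}, this gives
$$\dist(\tau,K)\le\beta,\qquad\Big|\int(\tau-\sigma){:}Ew\Big|\le\beta,\qquad\beta:=c\big(\delta^{3/4}+\delta^{-3/2}\nu\|Ev\|_2\big).$$
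By \eqref{safe} and the convexity of $K$,
\begin{equation}\label{retract}
\tilde\tau:=\frac{c_0\tau+\beta\varrho(t)}{c_0+\beta}\in\Sigma(t,U),\qquad|\tilde\tau-\tau|\le c\beta.
\end{equation}
Hence $\PP(t)\le m(t)+c\beta$. By \eqref{diss},
\begin{equation}\label{upper}
\int_0^T(\PP-m)^+\le c\big(\delta^{3/4}+\delta^{-3/2}\nu^{1/2}\big)\le c\nu^{1/6}.
\end{equation}

As $|\PP-m|=(m-\PP)+2(\PP-m)^+$, the theorem follows from \eqref{lower} and \eqref{upper}.\qed

\subsection{Proof of Theorem \ref{small}}\label{sec:small}

Here $\lambda=\eps$ and $\kappa=1$.

{\it Step 1: The limit stress.} The sets $\Sigma(t,\Omega)$ are closed and convex in $L^2$. They are Lipschitz in $t$ for the Hausdorff distance. To see this, take $f\in\Sigma(s,\Omega)$ and apply \eqref{retract} to $\tau=f+\varrho(t)-\varrho(s)$, with $\beta=c|t-s|$. We apply {\sc Moreau}'s theorem on the sweeping process \cite{Moreau} to the moving set $\Sigma(t,\Omega)-\int_0^tEw$. It provides a unique Lipschitz $\sigma:[0,T]\to L^2(\Omega;\Dz)$ with $\sigma(0)=\sigma^0$, $\sigma(t)\in\Sigma(t,\Omega)$, and
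\begin{equation}\label{VI}
\int_\Omega(\tau-\sigma){:}(Ew-\dot\sigma)\le0\qquad\forall\tau\in\Sigma(t,\Omega),\ \text{ for a.e.\ }t.
\end{equation}
By Lemma~\ref{duality}, the stress of every Prandtl--Reuss solution satisfies \eqref{VI}. This proves the uniqueness of the stress.

{\it Step 2: Convergence of the stress.} Along a subsequence, $\sigma_\eps\to\bar\sigma$ weakly$*$, and \eqref{admissible} holds. Fix $\delta\le\delta_0$, take $U=\Omega$, and set $\tau:=\varrho+M_\delta(\sigma-\varrho)$. This field is Lipschitz on $[0,T]\times\Rz^d$, and $\Omega_t\subset\Omega^\delta$ as soon as $\eps T\le\delta$.

Let $\Xi(t)$ be associated with $\sigma(t)$ by \eqref{Xi}. The map $t\mapsto\Xi(t)$ is continuous in $L^2$ and bounded in $L^8$, so its range is compact in $L^4$. Hence
$$\gamma(\delta):=\sup\nolimits_t\max\nolimits_j\|\Xi(t)-\Xi^j(t)\|_4\to0\quad\text{as }\delta\to0.$$
By the second bound in \eqref{dH} and by \eqref{vel}, the term $(\varrho-\tau){:}Eu_\eps$ contributes at most $c\gamma(\delta)$ to \eqref{energy}. By \eqref{M} and \eqref{diss}, the integral of $R(p_\eps)-\tau{:}p_\eps$ is at least $-c\delta$. The last integral in \eqref{energy} is $O(\eps\Lambda_\eps/\delta)$. We add
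$$\Big[\frac12\int|\tau|^2\Big]_0^t=\int_0^t\!\!\int\tau{:}\partial_t\tau+O(\eps/\delta)$$
to \eqref{energy} and use \eqref{taylor}. This gives
$$\Big[\frac12\int|e_\eps-\tau|^2\Big]_0^t\le\int_0^t\!\!\int(\sigma_\eps-\tau){:}(Ew-\partial_t\tau)+c\big(\delta+\gamma(\delta)\big)+o(1),$$
where $o(1)\to0$ as $\eps\to0$ for fixed $\delta$, uniformly in $t$. The integral on the right is equi-Lipschitz in $t$, so it converges uniformly in $t$. Since $\Omega_t$ and $\Omega$ differ by a set of measure $O(\eps)$, we get
\begin{align*}
\limsup_{\eps\to0}\sup_t\frac12\int_\Omega|e_\eps-\tau|^2\le{}&\frac12\int_\Omega|\sigma^0-\tau(0)|^2+c\big(\delta+\gamma(\delta)\big)\\
&+\sup_t\int_0^t\!\!\int_\Omega(\bar\sigma-\tau){:}(Ew-\partial_t\tau).
\end{align*}
As $\delta\to0$ we have $\tau\to\sigma$ in $H^1(0,T;L^2(\Omega))$. By \eqref{VI}, tested with $\bar\sigma(t)$, the right-hand side then tends to zero. Thus $e_\eps$ and $\sigma_\eps$ converge to $\sigma$ in $L^2$, uniformly in time. The limit does not depend on the subsequence. Lemma~\ref{limit} now applies and gives \eqref{conv}.

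{\it Step 3: Convergence of the displacement.} We have
$$\frac{\varphi_\eps(t)-\id}\eps=\int_0^tv_\eps(s,\varphi_\eps(s))\dd s.$$
As $\varphi_\eps$ preserves volume, this field is bounded in $L^{4/3}(\Omega)$ by \eqref{vel}, uniformly in $t$. In particular, $\sup_s\|\chi\circ\varphi_\eps(s)-\chi\|_{L^4(\Omega)}\to0$ for every $\chi\in C_c^\infty(\Omega;\Rz^d)$. Using \eqref{vel} once more, and then the last assertion of Lemma~\ref{limit}, we find
$$\int_\Omega\chi\cdot\frac{\varphi_\eps(t)-\id}\eps=\int_0^t\!\!\int_{\Omega_s}\chi\cdot v_\eps+o(1)\to\int_0^t\!\!\int_\Omega\chi\cdot v.$$
This concludes the proof.\qed

\section{Appendix}

\subsection{Stokes and transport tools}

We state the two known results on which Section~3 relies.

\begin{lemma}[Stokes estimates]\label{stokes}
Let $U=\Omega_t$. For $H\in L^2(U;\Mz)$ there are unique $z\in V(U)$ and $q\in L^2(U)$, with $\int_Uq=0$, such that $Z:=H-Ez+qI$ is divergence free in $U$. They satisfy
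\begin{align*}
\|\nabla z\|_2+\|q\|_2&\le c\|H\|_2,\\
\|\nabla z\|_r+\|q\|_r&\le cr\|H\|_\infty\qquad\forall r\in[2,\infty),\\
\|\nabla z\|_\infty+\|q\|_\infty&\le c\|H\|_{C^{0,1/8}},
\end{align*}
with $c$ independent of $t\in[0,T]$ and $\lambda\in[0,1]$. If $H$ is smooth on $\overline Q$, so are $z$ and $q$.
\end{lemma}

Since $2\dv Ez=\Delta z$, this is the Stokes system with no-slip condition and right-hand side in divergence form. The third bound is the Schauder estimate. The second follows from the global BMO estimate for $(\nabla z,q)$ and the John--Nirenberg inequality. Both global estimates can be found in \cite{Breit}, see also \cite{GiMo}. The constants are uniform because the domains are images of $\Omega$ under a family of diffeomorphisms which is compact in $C^\infty$. After pulling back to $\Omega$, the Stokes operators form a smooth family of isomorphisms between H\"older spaces of any order. This gives the smoothness in $t$. By density, $z$ and $q$ are then measurable on $Q$ for every $H\in L^2(Q)$.

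\begin{lemma}[Transport]\label{transport}
Let $b\in L^1(0,T;BV(\Rz^d;\Rz^d))$ be divergence free, with bounded support. Then $b$ has a unique flow $\varphi$ in the following sense: for a.e.\ $x$ the curve $\varphi(\cdot,x)$ is an integral curve starting at $x$, and each $\varphi(t)$ preserves the Lebesgue measure and is a.e.\ invertible. Every bounded solution of $\partial_tf+\dv(fb)=0$ with bounded support is given by $f(t)=f(0)\circ\varphi(t)^{-1}$.

Assume in addition that $b\in L^2(0,T;H^1)$. If $f\in L^\infty(0,T;L^2(\Rz^d))$ has bounded support and $\partial_tf+\dv(fb)=g\in L^1((0,T)\times\Rz^d)$, then $f\in C([0,T];L^1)$ and
$$f(t,\varphi(t,x))=f(0,x)+\int_0^tg(s,\varphi(s,x))\dd s\quad\text{for all $t$ and a.e.\ $x$}.$$
\end{lemma}

The first part is due to {\sc Ambrosio} \cite{Ambrosio}, see \cite{AC} for unbounded fields. The second follows by composing the commutator lemma of {\sc DiPerna \& Lions} \cite{DL} with the flow. For $b=\lambda v$ as in Definition~\ref{sol}, the function $1_Q$ solves the homogeneous equation. Hence $\varphi(t)$ maps $\Omega$ onto $\Omega_t$ up to null sets.

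\subsection{Proof of Proposition \ref{exist}}

Here $\eps$, $\lambda$, and $\nu>0$ are fixed, and constants may depend on them. We propagate compactness as in \cite{LM} and conclude by the argument of \cite{Yudovich}.

{\it Step 1: Approximation.} Let $z_i^0\in C_c^\infty(\Omega;\Rz^d)$ be solenoidal and linearly independent, with dense span in $V(\Omega)$. The fields $z_i(t):=(\nabla\Phi_t\,z_i^0)\circ\Phi_t^{-1}$ have the same properties in $\Omega_t$. Fix $n\in\mathbb N$ and $k>0$. Given $t$ and $(\varphi,\hat e)\in L^\infty(\Omega;\Rz^d\times\Dz)$, put
$$\hat\sigma:=DW_\eps(\hat e),\qquad\hat p:=k(\hat\sigma-\Pi_K\hat\sigma),$$
where $\Pi_K$ is the projection onto $K$. Define $v_n(t)\in w(t)+{\rm span}\{z_1(t),\dots,z_n(t)\}$ by
$$\int_{\Omega_t}(\nu Ev_n-\varrho){:}Ez_i+\int_\Omega\hat\sigma{:}Ez_i(t,\varphi)=0,\qquad i=1,\dots,n.$$
Consider the system
$$\dot\varphi=\lambda v_n(t,\varphi),\qquad\kappa\dot{\hat e}=Ev_n(t,\varphi)+\Gz(\eps\hat e)\nabla v_n(t,\varphi)-\hat p,$$
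with initial value $(\id,e^0)$. It is an ordinary differential equation in $L^\infty$ whose right-hand side is locally Lipschitz and grows at most linearly. So it has a global solution. As the flow of $\lambda v_n$, the map $\varphi(t)$ is a volume-preserving diffeomorphism from $\Omega$ onto $\Omega_t$.

The function $\vartheta:=\dist(\hat\sigma,K)=|\hat p|/k$ satisfies $\kappa\dot\vartheta\le c|\nabla v_n(t,\varphi)|-k\vartheta/2$ and $\vartheta(0)=0$. Therefore
\begin{equation}\label{yosida}
|\hat p(t)|\le c\int_0^tk\exp\Big(-\frac{k(t-s)}{2\kappa}\Big)|\nabla v_n(s,\varphi(s))|\dd s.
\end{equation}
Let $c_n$ denote constants which depend on $n$ but not on $k$. We have $|\nabla v_n|\le c_n(1+\sup|\hat p|/k)$, so \eqref{yosida} gives $|\hat p|\le c_n$ for large $k$. Then $\varphi$, $\hat e$, and $\nabla v_n(t,\varphi)$ are Lipschitz in time with constant $c_n$. Using \eqref{yosida} again, we get $|\hat p|\le c|\nabla v_n(t,\varphi)|+c_n/k$.

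We choose $k=k(n)$ large and pass to the Eulerian fields $e_n,\sigma_n,p_n$. They satisfy (iii) of Definition~\ref{sol}, equation \eqref{equil} for $z=z_1,\dots,z_n$, and
\begin{equation}\label{approx}
\dist(\sigma_n,K)\le\frac1n,\quad|p_n|\le c|\nabla v_n|+1,\quad p_n{:}(\sigma_n-\tau)\ge0\ \ \forall\tau\in K.
\end{equation}

{\it Step 2: Weak limits.} The fields $e_n$, $v_n$, and $p_n$ are bounded in $L^\infty$, $L^\infty(0,T;H^1)$, and $L^\infty(0,T;L^2)$, respectively. Along a subsequence we have the weak$*$ limits
$$\big(e_n,\ v_n,\ p_n,\ \sigma_n,\ \Gz(\eps e_n)\nabla v_n,\ |e_n-e|^2\big)\to(e,\ v,\ p,\ \bar\sigma,\ \bar G,\ \zeta).$$
As $\partial_te_n$ is bounded in $L^\infty(0,T;H^{-1}(\Rz^d))$, we also have $e_n\to e$ in $C([0,T];H^{-1})$, and $e_n(t)\to e(t)$ weakly in $L^2$ for every $t$. Hence the transport term passes to the limit, and $\kappa\Dt e=Ev-p+\bar G$ with $e(0)=e^0$.

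Put $\sigma:=DW_\eps(e)$. We have $\bar\sigma\in K$, and $|\bar\sigma-\sigma|\le c\zeta$ by Taylor's formula. The velocity $v$ solves \eqref{equil} with $\bar\sigma$ in place of $\sigma$. Thus $\|\nabla v\|_r\le cr$ by Lemma~\ref{stokes}. The Galerkin solutions with datum $\bar\sigma$ converge strongly to $v$, and their $H^1$ distance from $v_n$ is at most $c\|\sigma_n-\bar\sigma\|_2$. As $\zeta$ is bounded, it follows that
\begin{equation}\label{cea}
\limsup_{n\to\infty}\int_0^t\|\nabla(v_n-v)\|_2^2\le c\int_0^t\!\!\int\zeta.
\end{equation}

{\it Step 3: Strong convergence.} We apply the chain rule to $W_\eps(e_n)$ and to $W_\eps(e)$, and we use \eqref{G} and the weak convergences. This gives
$$\kappa\int\big(W_\eps(e_n(t))-W_\eps(e(t))\big)=\int_0^t\!\!\int\big(L_n{:}\nabla v_n-(\sigma_n-\sigma){:}p_n\big)+o(1),$$
where $L_n$ is defined by
$$L_n{:}L:=(\sigma_n-\sigma){:}L-\sigma{:}\big(\Gz(\eps e_n)-\Gz(\eps e)\big)L\qquad\forall L\in\Mz.$$
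We have $|L_n|\le c|e_n-e|$. By Taylor's formula, all weak$*$ limit points of $L_n$ are bounded by $c\zeta$. From \eqref{approx} with $\tau=\bar\sigma$ we get
$$-(\sigma_n-\sigma){:}p_n\le(\sigma-\bar\sigma){:}p_n\le c\zeta(1+|\nabla v_n|).$$
In both terms we write $\nabla v_n=\nabla v+\nabla(v_n-v)$ and use \eqref{cea}. Since $W_\eps$ is uniformly convex and $e_n(t)\to e(t)$ weakly, we obtain
$$\limsup_{n\to\infty}\|e_n(t)-e(t)\|_2^2\le c\,\psi(t),\qquad\psi(t):=\int_0^t\!\!\int\zeta(1+|\nabla v|).$$
By Fatou's lemma, $\int\zeta(t)\le c\psi(t)$ for a.e.\ $t$. For every $r\ge2$, H\"older's inequality and the boundedness of $\zeta$ then give
$$\dot\psi\le cr\Big(\int\zeta\Big)^{1-1/r}\le cr\,\psi^{1-1/r}.$$
Hence $\psi(t)\le(ct)^r$. Letting $r\to\infty$ shows that $\psi=0$ on $[0,1/(2c)]$, and by iteration $\psi=0$ on $[0,T]$.

Thus $e_n\to e$ in $L^2(Q)$, so that $\bar\sigma=\sigma$ and $\bar G=\Gz(\eps e)\nabla v$. Passing to the limit in \eqref{approx} gives $p\in N_K(\sigma)$.\qed

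\end{document}
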